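\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Mf}{M^{\langle\varphi\rangle}}
\newcommand{\Mp}{M^{\langle\psi\rangle}}
\newcommand{\co}{\colon\thinspace}

\begin{document}

\title{The Sunada theorem for the $\Gamma$-spectrum from a single trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Sunada-type theorem of Farsi, Proctor, and Seaton for
the $\Gamma$-spectrum of an orbifold. Each multiplicity in the $\Gamma$-spectrum is the trace of one
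projection, and the theorem is read off from its diagonal blocks. The proof uses neither Sunada's
theorem nor a correspondence between sectors. We also resolve an ambiguity in the hypothesis, which
arises because centralizers need not act effectively on fixed point sets. One reading of the
statement fails for a pair of effective spherical orbifolds, and we prove the others.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec-Intro}

Much of what is known about the limits of the Laplace spectrum as a geometric invariant comes from
Sunada's theorem, by which almost conjugate groups of isometries have isospectral quotients
\cite{sunada}. B\'erard extended the theorem to orbifolds \cite{berard}. Ikeda gave a particularly
simple proof, in which the multiplicity of an eigenvalue is computed as the trace of an averaging
operator \cite{ikeda}; see also \cite[Section 2]{rsw}. Using Sunada's method, Shams, Stanhope, and Webb
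showed that the spectrum of an orbifold does not determine its isotropy types \cite{ssw}, and
Rossetti, Schueth, and Weilandt showed that it does not determine the maximal isotropy order \cite{rsw}.
To record more of the singular set, Farsi, Proctor, and Seaton introduced the \emph{$\Gamma$-spectrum},
which collects the spectra of the sectors associated to a finitely generated group $\Gamma$ \cite{fps}.
Their version of Sunada's theorem, \cite[Theorem 4.2]{fps}, says that $H_1\backslash M$ and
$H_2\backslash M$ are $\Gamma$-isospectral when the homomorphisms from $\Gamma$ to $H_1$ and $H_2$ can be
paired so that their fixed point sets are isometric and their centralizers are almost conjugate.

The proof in \cite{fps}, which is the only one we know of, applies Sunada's theorem to each fixed point
set and then matches the sectors of the two orbifolds. The matching needs a further argument that is
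not given there: sectors are indexed by conjugacy classes of homomorphisms, and the given pairing need
not respect conjugacy. To complete that route, one sorts the homomorphisms by the spectra of their
sectors and the orders of their centralizers, and counts the conjugacy classes of each kind.

In this paper, we dispense with both the applications of Sunada's theorem and the matching. We let the
whole group act on the disjoint union of all the fixed point sets and take one trace. The result is
already a sum over homomorphisms, so the hypothesis applies term by term. The only analytic input is
that the eigenspaces of a compact manifold are finite-dimensional and are preserved by isometries.

The ingredients are not new. Taking the trace of the averaging operator is Ikeda's argument. The disjoint
union comes from Farsi and Seaton's groupoid description of the sectors \cite{farsea}. The resulting
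identity, Equation~\ref{eq-Trace}, is a spectral analogue of Tamanoi's formula for generalized orbifold
Euler characteristics \cite[Equation (1-3)]{tamanoi}, which for $\Gamma=\Z$ goes back to Hirzebruch and
H\"ofer \cite{hh}.

The statement itself requires some care, since a centralizer usually acts on its fixed point set with
a kernel. In testing almost conjugacy, one may count either the elements of the centralizers or only the
isometries that they induce. With the first convention, we prove the theorem as stated in \cite{fps}.
With the second, we prove it when the pairing is one of conjugacy classes, and we show that it is false
for a mere pairing of homomorphisms, even for an effective action on a sphere. The examples of
\cite{fps} are not affected by this distinction.

Section~\ref{sec-Background} sets up the notation, and Section~\ref{sec-Sunada} contains the theorem and
its proof. Section~\ref{sec-Noneffective}, on which that proof does not depend, treats the second convention.

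\section{Background and definitions}
\label{sec-Background}

Manifolds are compact, Riemannian, and without boundary. We allow components of different dimensions,
and the Laplacian of a point is zero. For such a manifold $F$ and $\lambda\in\R$, let $E_\lambda(F)$ be the
finite-dimensional space of smooth functions $f$ with $\Delta f=\lambda f$. An isometry $a$ of $F$ acts on
$E_\lambda(F)$ by $f\mapsto f\circ a^{-1}$, and we write $\tau_\lambda(a,F)$ for its trace. An isometry
$i\co F\to F'$ identifies $E_\lambda(F)$ with $E_\lambda(F')$, so that
\begin{equation}
\label{eq-Invariance}
    \tau_\lambda(iai^{-1},F')=\tau_\lambda(a,F).
\end{equation}
In particular, $\tau_\lambda(\,\cdot\,,F)$ is constant on the conjugacy classes of the isometry group $\Isom(F)$.

\subsection{$\Gamma$-Sectors and the $\Gamma$-spectrum}
\label{subsec-Spectrum}

Let a finite group $H$ act by isometries on a manifold $M$, and let $\Gamma$ be a finitely generated
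group. For a homomorphism $\varphi\co\Gamma\to H$, write $\Mf$ for the fixed point set of its image,
a manifold with the induced metric, and $C_H(\varphi)$ for the centralizer of its image. Let $X(H)$
be the finite set of those $\varphi$ for which $\Mf\neq\emptyset$. The group $H$ acts on $X(H)$ by
conjugation, and $(\varphi)$ denotes the class of $\varphi$.

The \emph{$\Gamma$-sectors} of $H\backslash M$ are the connected components of the orbifolds
$C_H(\varphi)\backslash\Mf$, with one $\varphi$ taken from each class. The eigenfunctions of
$C_H(\varphi)\backslash\Mf$ are the $C_H(\varphi)$-invariant eigenfunctions of $\Mf$.

\begin{definition}[\cite{fps}]
The \emph{$\Gamma$-spectrum} of $H\backslash M$ is the union, with multiplicities, of the spectra of its
$\Gamma$-sectors. That is, $\lambda$ occurs with multiplicity
\begin{equation}
\label{eq-Mult}
    m_\lambda(H)=\sum_{(\varphi)\in X(H)/H}\dim E_\lambda(\Mf)^{C_H(\varphi)}.
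\end{equation}
Orbifolds with the same $\Gamma$-spectrum are called \emph{$\Gamma$-isospectral}.
\end{definition}

\subsection{Almost conjugacy}
\label{subsec-AlmostConj}

Two finite subgroups of a group $G$ are \emph{almost conjugate} if they contain equally many elements of
each conjugacy class of $G$. For groups that may act with a kernel, we distinguish two notions.

\begin{definition}
\label{def-AlmostConj}
Let $A$ and $B$ be finite groups acting by isometries on $F$. They are \emph{almost conjugate in
$\Isom(F)$} if, for each conjugacy class of $\Isom(F)$, equally many elements of $A$ and of $B$ act as
members of that class. They are \emph{effectively almost conjugate} if their images are almost conjugate
subgroups of $\Isom(F)$.
\end{definition}

Since the fibers of a homomorphism are cosets of its kernel, $A$ and $B$ are almost conjugate exactly
when they are effectively almost conjugate and $|A|=|B|$. Given an isometry $i\co F\to F'$, we write
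$iAi^{-1}$ for the group $A$ acting on $F'$ by the maps $iai^{-1}$.

\section{The Sunada theorem for the $\Gamma$-spectrum}
\label{sec-Sunada}

\begin{theorem}[{\cite[Theorem 4.2]{fps}}]
\label{thm-Main}
Suppose that a group $G$ acts by isometries on a compact Riemannian manifold $M$, that
$H_1,H_2\leq G$ are finite and almost conjugate, and that $\Gamma$ is a finitely generated group.
Assume that there is a bijection $\varphi\mapsto\psi$ from $X(H_1)$ to $X(H_2)$ and, for each $\varphi$,
an isometry $i\co\Mf\to\Mp$ such that $iC_{H_1}(\varphi)i^{-1}$ and $C_{H_2}(\psi)$ are almost conjugate in
$\Isom(\Mp)$. Then $H_1\backslash M$ and $H_2\backslash M$ have the same $\Gamma$-spectrum.
\end{theorem}

\begin{proof}
Fix $\lambda$, and let $H$ be either $H_1$ or $H_2$. It acts by isometries on
\[
    \widetilde{M}=\bigsqcup_{\varphi\in X(H)}\{\varphi\}\times\Mf,
    \qquad h(\varphi,x)=(h\varphi h^{-1},hx).
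\]
This action permutes the pieces, and the piece indexed by $\varphi$ has stabilizer $C_H(\varphi)$.
An $H$-invariant function on $\widetilde{M}$ therefore amounts to a $C_H(\varphi)$-invariant function on
$\Mf$ for one $\varphi$ in each class. Thus $m_\lambda(H)=\dim E_\lambda(\widetilde{M})^H$, which is the
trace of the projection $|H|^{-1}\sum_{h\in H}h$ on
\[
    E_\lambda(\widetilde{M})=\bigoplus_{\varphi\in X(H)}E_\lambda(\Mf).
\]
The diagonal block of $h$ at $\varphi$ is zero unless $h\in C_H(\varphi)$, and hence
\begin{equation}
\label{eq-Trace}
    m_\lambda(H)=\frac{1}{|H|}\sum_{\varphi\in X(H)}\;\sum_{h\in C_H(\varphi)}\tau_\lambda(h,\Mf).
\end{equation}
By Equation~\ref{eq-Invariance} and the almost conjugacy of the centralizers, corresponding $\varphi$ and
$\psi$ have equal inner sums. As $|H_1|=|H_2|$, we obtain $m_\lambda(H_1)=m_\lambda(H_2)$.
\end{proof}

\begin{remark}
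The almost conjugacy of $H_1$ and $H_2$ was used only to get $|H_1|=|H_2|$. This equality also follows
from the other hypothesis, because corresponding centralizers have equal orders and the largest
centralizer in $H_j$, that of the trivial homomorphism, is $H_j$ itself. So $G$ can be omitted, and $H_1$
and $H_2$ may act on different manifolds. The proof is unchanged if functions are replaced by $p$-forms,
which recovers \cite[Remark 4.3]{fps}. For trivial $\Gamma$, it reduces to Ikeda's proof of Sunada's theorem.
\end{remark}

\section{Noneffective actions of the centralizers}
\label{sec-Noneffective}

We now ask what remains true if the centralizers are only effectively almost conjugate. Keep $M$, $G$,
$H_1$, $H_2$, and $\Gamma$ as in the first sentence of Theorem~\ref{thm-Main}. Say that
$\varphi\in X(H_1)$ and $\psi\in X(H_2)$ \emph{match effectively} if $iC_{H_1}(\varphi)i^{-1}$ and
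$C_{H_2}(\psi)$ are effectively almost conjugate for some isometry $i\co\Mf\to\Mp$. Let
$\mu_\lambda(\varphi)$ denote the summand of Equation~\ref{eq-Mult} corresponding to $(\varphi)$.

\begin{proposition}
\label{prop-Effective}
\mbox{}
\begin{enumerate}
\item[(i)] If there is a bijection $X(H_1)/H_1\to X(H_2)/H_2$ under which corresponding classes have
representatives that match effectively, then $H_1\backslash M$ and $H_2\backslash M$ are $\Gamma$-isospectral.
\item[(ii)] If there is a bijection $\varphi\mapsto\psi$ from $X(H_1)$ to $X(H_2)$ under which
corresponding homomorphisms match effectively, then for every $\lambda$,
\[
    m_\lambda(H_1)-m_\lambda(H_2)
    =\frac{1}{|H_1|}\sum_{\varphi\in X(H_1)}
    \bigl(|C_{H_1}(\varphi)|-|C_{H_2}(\psi)|\bigr)\,\mu_\lambda(\varphi).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Taking the trace of the averaging projection shows that $\mu_\lambda(\varphi)$ is the mean of
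$\tau_\lambda(\,\cdot\,,\Mf)$ over the image of the centralizer in $\Isom(\Mf)$. By
Equation~\ref{eq-Invariance}, $\mu_\lambda(\varphi)=\mu_\lambda(\psi)$ whenever $\varphi$ and $\psi$ match
effectively. Summing over classes gives (i). The inner sum in Equation~\ref{eq-Trace} is
$|C_H(\varphi)|\,\mu_\lambda(\varphi)$, which gives (ii).
\end{proof}

If $H_1$ and $H_2$ are abelian, as in \cite[Example 4.4]{fps}, then all of the centralizers have the same
order and the two conventions agree. In general, however, the difference in (ii) need not vanish, so
Theorem~\ref{thm-Main} becomes false if the centralizers are replaced by their images. To show this, we use
groups whose Sylow $3$-subgroups are $(\Z_3)^3$ and the mod-$3$ Heisenberg group. We make them almost conjugate
by a variant of the classical use of the regular representation; compare \cite{ssw}, where the same
$3$-groups appear.

\begin{example}
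\label{ex-Sphere}
Consider the matrices
\[
    T_1=-\begin{bmatrix}1&0\\0&1\end{bmatrix},
    \qquad
    T_2=-\begin{bmatrix}1&1\\0&1\end{bmatrix}
\]
over $\Z_3$, both of which satisfy $T_j^3=-I$. Let $H_j=(\Z_3)^2\rtimes\langle t\rangle$, where $t$ has
order $12$ and acts by $T_j$. Both groups have order $108$.

We first check that the order of $(v,t^k)$ does not depend on $j$. If $k$ is odd, then $I-T_j^k$ is
invertible, so $(v,t^k)$ is conjugate to $(0,t^k)$. If $k$ is even, then $S=T_j^k$ satisfies
$I+S+S^2=(S-I)^2=0$, so $(v,t^k)^3=(0,t^{3k})$. In that case, for $v\neq 0$, the order is $3$ if $4$
divides $k$ and $6$ otherwise, while for $v=0$ it is the order of $t^k$. This proves the claim. It also
shows that $z=(0,t^6)$ is the only involution of $H_j$, hence central, and that the elements of order $4$
are the eighteen elements $(v,t^{\pm3})$.

Let $H_j$ act by left translation on the $54$-dimensional Euclidean space of functions $f\co H_j\to\R$
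with $f(zh)=-f(h)$. Then $z$ acts as $-I$. Every element other than $1$ and $z$ moves each coset of
$\langle z\rangle$ and so has trace $0$. The action is therefore faithful, and a choice of orthonormal basis
makes $H_j$ a subgroup of $G=O(54)$. The order of an element determines the traces of all its powers, hence
its characteristic polynomial, and hence its conjugacy class in $G$. Thus $H_1$ and $H_2$ are almost
conjugate in $G$.

Now let $G$ act effectively on the unit sphere $M=\Sp^{54}\subset\R^{54}\oplus\R$, fixing the last
coordinate, and let $\Gamma=\Z_4\ast\Z_4$. A homomorphism $\Gamma\to H_j$ is an ordered pair of solutions of
$h^4=1$, so there are $20^2$ of them for each $j$. The image of each nontrivial one contains $z$. Its fixed
point set thus consists of the two poles $(0,\pm1)$, on which the centralizer acts trivially. The trivial
homomorphisms match effectively because $H_1$ and $H_2$ are almost conjugate. Consequently, any bijection
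$X(H_1)\to X(H_2)$ that pairs the trivial homomorphisms satisfies the hypothesis of
Proposition~\ref{prop-Effective}(ii).

Finally, we count the conjugacy classes of pairs. Conjugation by $(w,1)$ sends $(v,t^{\pm3})$ to
$(v+2w,t^{\pm3})$, and conjugation by $(0,t)$ sends it to $(T_jv,t^{\pm3})$. There are therefore $4$ classes
with both entries in $\{1,z\}$ and $8$ with exactly one entry in $\{1,z\}$. For each of the four choices of
signs, the classes of pairs $\bigl((v,t^{\pm3}),(v',t^{\pm3})\bigr)$ correspond, through $v-v'$, to the orbits
of $\langle T_j\rangle$ on $(\Z_3)^2$. For $j=1$ there are five orbits. For $j=2$ there are three, namely
$\{0\}$, $\{(\pm1,0)\}$, and the set of the remaining six vectors. This gives $32$ classes for $H_1$ and $24$
for $H_2$. The trivial class contributes one sector, and every other class contributes two. Hence
\[
    m_0(H_1)=1+2\cdot31=63,
    \qquad
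    m_0(H_2)=1+2\cdot23=47,
\]
and the effective orbifolds $H_1\backslash\Sp^{54}$ and $H_2\backslash\Sp^{54}$ are not $\Gamma$-isospectral.
\end{example}

\end{document}
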